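\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{{\bf B}}
\newcommand{\col}{{\bf d}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\cel}{{\rm c}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Depth}{{\rm Depth}}
\newcommand{\Length}{{\rm Length}}
\newcommand{\rest}{{\restriction}}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Exponential gaps in ultraproducts of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\lambda$ is a singular strong limit cardinal of uncountable cofinality. We prove in ZFC that there is a Boolean algebra $\bool$ of cellularity $\lambda$ such that $\cel(\bool^\kappa/D)=\cel(\bool\oplus\bool)=2^\lambda$ for every countably incomplete ultrafilter $D$ over any $\kappa\leq\lambda$. Hence the Erd\H{o}s--Rado bound for ultraproducts and Kurepa's bound $\cel(X\times X)\leq 2^{\cel(X)}$ are attained, however large $2^\lambda$ is. The proof rests on a strong form of the relation $2^\lambda\nrightarrow[\lambda^+]^2_{\aleph_0}$. We also show that the gap for $\Length$ can be arbitrarily large, and we weaken the assumption under which the gap for $\Depth$ is at most one cardinal.
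\end{abstract}

\maketitle

\section{Introduction}

We consider three of the cardinal invariants in Monk's monograph \cite{Monk}.

\begin{definition}
\label{invariants}
Cellularity, $\Length$ and $\Depth$. \newline
Let $\bool$ be an infinite Boolean algebra.
\begin{enumerate}
\item[$(\aleph)$] $\cel(\bool)$ is the supremum of the sizes of families of pairwise disjoint nonzero members of $\bool$.
\item[$(\beth)$] $\Length(\bool)$ is the supremum of the sizes of chains in $\bool$.
\item[$(\gimel)$] $\Depth(\bool)$ is the supremum of the sizes of well ordered chains in $\bool$.
\end{enumerate}
\end{definition}

Let $inv$ be one of these, and let $D$ be an ultrafilter over $\kappa$. We speak of a \emph{gap} when
$$
\Big|\prod_{i<\kappa}inv(\bool_i)/D\Big|<inv\Big(\prod_{i<\kappa}\bool_i/D\Big).
$$
One wants to know whether gaps exist in ZFC, and how wide they can be.

There is a classical upper bound. Given a disjoint family (or a chain) in the ultraproduct, color each pair by a coordinate at which its representatives are nonzero and disjoint (or distinct and comparable). The Erd\H{o}s--Rado theorem $(2^\lambda)^+\rightarrow(\lambda^+)^2_\lambda$ yields:
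\begin{equation}
\label{bound}
\text{if $\kappa\leq\lambda$ and $inv(\bool_i)\leq\lambda$ for all $i<\kappa$, then }
inv\Big(\prod_{i<\kappa}\bool_i/D\Big)\leq 2^\lambda.
\end{equation}
The parallel for free products is Kurepa's inequality $\cel(\bool\oplus\bool)\leq 2^{\cel(\bool)}$, or topologically $\cel(X\times X)\leq 2^{\cel(X)}$, see \cite{Kurepa}.

Let us recall what is known about lower bounds, starting with cellularity. Galvin and Laver attained Kurepa's bound under the continuum hypothesis (see \cite{Galvin}), and Fleissner \cite{Fleissner} attained it after adding any number of Cohen reals. The first ZFC examples of $\cel(X\times X)>\cel(X)$ are due to Todor\v{c}evi\'c \cite{Tod}. A series of works of Shelah, completed in \cite{Sh572}, shows that the $\lambda^+$-chain condition is not productive for any uncountable $\lambda$. For the related gaps in ultraproducts see \cite{Monk}. These ZFC theorems guarantee a step from $\lambda$ to $\lambda^+$. Since $2^\lambda>\lambda^+$ may hold for every infinite $\lambda$ (see \cite{FW}), they do not show that the exponential bound is ever attained.

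For $\Length$, a gap of one cardinal was obtained in ZFC in \cite[Theorem 15.14]{Sh620}. Garti and Shelah \cite{GS974} constructed ZFC gaps for the variants $\Depth^+$ and $\Length^+$ at singular cardinals of uncountable cofinality, and suggested that the gap for $\Length$ can exceed one cardinal. Further ZFC examples for $\Length$, based on scales, appear in \cite{GSlength}. For $\Depth$ they proved in \cite{GS911} that $2^\lambda$ can be replaced by $\lambda^+$ in (\ref{bound}), provided that $\lambda^\kappa=\lambda$.

Our main result, Theorem \ref{mt}, says that for cellularity both exponential bounds are attained in ZFC. This happens at every singular strong limit cardinal $\lambda$ of uncountable cofinality, for instance at $\beth_{\omega_1}$. Its combinatorial core is Theorem \ref{coloring}, a special case of which is
$$
2^\lambda\nrightarrow[\lambda^+]^2_{\aleph_0}.
$$
That is, the pairs from $2^\lambda$ can be colored by natural numbers so that every set of size $\lambda^+$ realizes all the colors. With two colors this is Sierpi\'nski's theorem, which holds for every $\lambda$. With three colors and $\lambda=\aleph_0$ it is Problem 15(a) of Erd\H{o}s and Hajnal \cite{EH}. Shelah proved, using large cardinals, that $2^\lambda\rightarrow[\lambda^+]^2_3$ can be forced for $\lambda=\aleph_0$ and more generally for $\lambda=\lambda^{<\lambda}$, see \cite{Sh276} and \cite{Sh546}. So singular cardinals behave differently here from regular ones.

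The last section contains two shorter results. Consistently, (\ref{bound}) is attained for $\Length$ with $\kappa=\aleph_0$ and $2^\lambda$ arbitrarily large, which confirms the suggestion of \cite{GS974}. The bound $\lambda^+$ for $\Depth$ holds whenever $2^\kappa\leq\lambda^+$, and it needs no cardinal arithmetic if $D$ is countably complete.

Several ideas below are borrowed. Coloring a pair by comparing two members of a scale goes back to Todor\v{c}evi\'c \cite{Tod} and Shelah \cite[Chapter II]{Shg}. The passage from colorings to chain conditions follows \cite{Galvin}. Counting the support of a vector, combined with the Delta-system lemma, is the method by which uncountable versions of Hindman's theorem are refuted in \cite{FB} and \cite{FBR}. The difficulty in our setting is that a set of size $\lambda^+$ may be bounded in the scale. It then converges to a function whose cofinalities are unknown when the coloring is defined, so the coloring has to work for all possible patterns of cofinalities at once.

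We write $\bool^{\oplus n}$ for the free product of $n$ copies of $\bool$, and $\lambda\cdot\lambda$ for the ordinal product. For ordinal valued functions, $x<y$ means that $x(t)<y(t)$ at every point $t$. A set $F\subseteq\prod_{t\in A}g(t)$ is \emph{cofinal} if for every $h$ in this product there is $x\in F$ with $h<x$. For functions on a regular cardinal $\partial$, the notation $f<^*f'$ means that $f(i)<f'(i)$ for all large enough $i<\partial$.

We quote one result of pcf theory:

\begin{theorem}
\label{scales}
Long scales (Shelah). \newline
Suppose that $\lambda$ is strong limit and $\aleph_0<\partial=\cf(\lambda)<\lambda$. For every regular $\chi$ with $\lambda<\chi\leq 2^\lambda$ there are regular cardinals $\lambda_i<\lambda$, for $i<\partial$, such that $(\prod_{i<\partial}\lambda_i,<^*)$ has true cofinality $\chi$. In particular, there is a $<^*$-increasing sequence of length $\chi$ in ${}^\partial\lambda$.
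\end{theorem}

This combines the equality ${\rm pp}(\lambda)=^+2^\lambda$ with the representation theorem modulo the ideal of bounded sets. See \cite[Chapter VIII, \S 1]{Shg}, and also \cite[\S 1]{Sh898} for the former and \cite[\S 3]{Eis} for the latter.

\section{Cellularity of ultraproducts}

Throughout this section $\lambda$ is a strong limit cardinal and $\aleph_0<\partial=\cf(\lambda)<\lambda$. Thus $\lambda^{<\partial}=\lambda$, and $\tau^\partial<\lambda$ for every $\tau<\lambda$. We need four lemmas. The first one removes the regularity requirement from Theorem \ref{scales}.

\begin{lemma}
\label{chain}
The long chain. \newline
There is a $<^*$-increasing sequence $\langle f_\alpha:\alpha<2^\lambda\rangle$ of functions from $\partial$ into $\lambda\cdot\lambda$.
\end{lemma}

\pf
By Theorem \ref{scales} we may assume that $2^\lambda$ is singular. Let $\chi=\cf(2^\lambda)$, so $\chi>\lambda$, and let $\langle\chi_\varepsilon:\varepsilon<\chi\rangle$ be regular cardinals above $\lambda$ which are cofinal in $2^\lambda$. Choose $<^*$-increasing sequences $\langle h_\varepsilon:\varepsilon<\chi\rangle$ and $\langle h^\varepsilon_\alpha:\alpha<\chi_\varepsilon\rangle$ in ${}^\partial\lambda$. The functions $i\mapsto\lambda\cdot h_\varepsilon(i)+h^\varepsilon_\alpha(i)$ are $<^*$-increasing along the lexicographic order of the pairs $(\varepsilon,\alpha)$, and the type of this order is at least $2^\lambda$.
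\qedref{chain}

The second lemma is a standard use of elementary submodels.

\begin{lemma}
\label{limit}
The limit function. \newline
Suppose that $|I|\leq\partial$ and $x_\xi:I\rightarrow\lambda\cdot\lambda$ for every $\xi<\lambda^+$. \newline
Then there are $g:I\rightarrow\lambda\cdot\lambda+1$ and $A\subseteq I$ such that:
\begin{enumerate}
\item[$(a)$] $\partial<\cf(g(t))<\lambda$ for every $t\in A$.
\item[$(b)$] For every $h\in\prod_{t\in A}g(t)$ the following set is unbounded in $\lambda^+$:
$$
Y_h=\{\xi<\lambda^+: h<x_\xi\rest A<g\rest A\ \text{ and }\ x_\xi\rest(I\setminus A)=g\rest(I\setminus A)\}.
$$
\end{enumerate}
\end{lemma}

\pf
Take a large regular $\theta$ and $N\prec(\mathcal{H}(\theta),\in)$ of size $2^\partial$, closed under $\partial$-sequences, so that $\lambda,I,\langle x_\xi:\xi<\lambda^+\rangle\in N$ and $I\cup(\partial+1)\subseteq N$. Fix $\xi_*<\lambda^+$ above $\sup(N\cap\lambda^+)$. Let $g(t)$ be the least ordinal of $N$ which is at least $x_{\xi_*}(t)$, and let $A=\{t\in I:x_{\xi_*}(t)<g(t)\}$. By closure, $g,A\in N$.

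If $t\in A$ then $N\cap g(t)\subseteq x_{\xi_*}(t)$, so $N\cap g(t)$ is not cofinal in $g(t)$. Hence $g(t)$ is a limit ordinal of cofinality above $\partial$. This cofinality is below $\lambda$, since $g(t)<\lambda^+$ and $\lambda$ is singular. So $(a)$ holds.

If $h\in N\cap\prod_{t\in A}g(t)$ then $h(t)\in N\cap g(t)$ for every $t\in A$, so $\xi_*\in Y_h$. As $Y_h\in N$, it is unbounded in $\lambda^+$. By elementarity the same is true for every $h$.
\qedref{limit}

The third lemma says that coordinates with well separated cofinalities can be controlled independently.

\begin{lemma}
\label{interleaving}
The interleaving lemma. \newline
Suppose that $|A|\leq\partial$ and $g$ is an ordinal valued function on $A$ with $\cf(g(t))>\partial$ for every $t\in A$. Let $\tau_0<\dots<\tau_{n-1}$ be infinite cardinals with $\tau_j^\partial=\tau_j$. Assume that $A=\bigcup_{j<n}A_j$, where $t\in A_j$ iff $j$ is the least index with $\cf(g(t))\leq\tau_j$. Let $F,G\subseteq\prod_{t\in A}g(t)$ be cofinal and let $v\subseteq n$. \newline
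Then there are $x\in F$ and $y\in G$ such that whenever $t,t'\in A_j$ and $g(t)=g(t')$:
$$
j\in v\Rightarrow x(t)>y(t'),\qquad\qquad j\notin v\Rightarrow x(t)<y(t').
$$
\end{lemma}

\pf
We use induction on $n$. If $n=0$ then $A=\emptyset$, and we only need $F$ and $G$ to be nonempty, which they are. Let $n>0$ and $A'=A\setminus A_0$, and put $P=\prod_{t\in A_0}g(t)$ and $P'=\prod_{t\in A'}g(t)$. For $h,h'\in P$ let
$$
F[h,h']=\{x\rest A':x\in F,\ h<x\rest A_0<h'\},
$$
and define $G[h,h']$ in the same way.

We claim that for every $h\in P$ there is $h'\in P$ such that $F[h,h']$ is cofinal in $P'$. Suppose not, and fix a cofinal $H\subseteq P$ of size at most $\tau_0^\partial=\tau_0$. For each $h'\in H$ choose $e_{h'}\in P'$ which is below no member of $F[h,h']$. The cofinalities on $A'$ exceed $\tau_0$, so the pointwise supremum $e$ of these functions is in $P'$. Pick $x\in F$ above $h\cup e$, and then $h'\in H$ above $x\rest A_0$. Now $e_{h'}<x\rest A'\in F[h,h']$, a contradiction. The same claim holds for $G$.

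Assume that $0\notin v$. Choose $h_1\in P$ so that $F[0,h_1]$ is cofinal, and for $t'\in A_0$ let
$$
h_2(t')=\sup\{h_1(t):t\in A_0,\ g(t)=g(t')\}.
$$
Since $|A_0|\leq\partial<\cf(g(t'))$, we have $h_2\in P$. Choose $h_3\in P$ so that $G[h_2,h_3]$ is cofinal. Apply the induction hypothesis to $F[0,h_1]$ and $G[h_2,h_3]$, and let $x\in F$ and $y\in G$ witness that the two resulting functions belong to these sets. They satisfy the demands for $j>0$. If $t,t'\in A_0$ and $g(t)=g(t')$ then $x(t)<h_1(t)\leq h_2(t')<y(t')$, as required.

If $0\in v$, use $G[0,h_1]$ and $F[h_2,h_3]$ instead.
\qedref{interleaving}

The fourth lemma extracts a prescribed color from any uncountable supply of disjoint sets.

\begin{lemma}
\label{counting}
The counting lemma. \newline
There is a function $\pi:\mathcal{P}(\partial)\rightarrow\omega$ with the following property. Suppose that $J$ is finite and $k<\omega$. For each $j\in J$ let $r^j$ and $p^j_\varepsilon$ $(\varepsilon<\omega_1)$ be pairwise disjoint subsets of $\partial$, with every $p^j_\varepsilon$ nonempty. \newline
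Then there is a finite $w\subseteq\omega_1$ such that $\pi(r^j\cup\bigcup_{\varepsilon\in w}p^j_\varepsilon)=k$ for every $j\in J$.
\end{lemma}

\pf
View $\mathcal{P}(\partial)$, with symmetric difference, as a vector space over the field of two elements. Fix a basis, and let $\supp(s)$ be the finite set of basis vectors whose sum is $s$. Fix $e:\omega\rightarrow\omega$ which is constant on each interval $[a!,(a+1)!)$ with $a\geq1$, and takes every value on infinitely many of these intervals. Set $\pi(s)=e(|\supp(s)|)$.

By the Delta-system lemma there is an uncountable $W\subseteq\omega_1$ such that for each $j\in J$ the sets $\supp(p^j_\varepsilon)$, $\varepsilon\in W$, have a common size and form a Delta-system. These sets are distinct, so each of them has a member outside the root. Let $M<\omega$ bound all of their sizes and all the numbers $|\supp(r^j)|$.

Let $w\subseteq W$ have $q$ elements. A disjoint union is a sum, and the support of a sum is the symmetric difference of the supports. A member of $\supp(p^j_\varepsilon)$ outside the root can be canceled only by $\supp(r^j)$. Hence for every $j\in J$:
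$$
q-M\leq\Big|\supp\Big(r^j\cup\bigcup_{\varepsilon\in w}p^j_\varepsilon\Big)\Big|\leq(q+1)M.
$$
Choose $a$ so that $e$ has the value $k$ on $[a!,(a+1)!)$ and $(a!+M+1)M<(a+1)!$. Then $q=a!+M$ works.
\qedref{counting}

We are ready to define the coloring.

\begin{theorem}
\label{coloring}
The coloring theorem. \newline
There is $\col:[2^\lambda]^2\rightarrow\omega$ with the following property. Suppose that $k<\omega$ and that $\langle\alpha^\xi_\ell:\ell<n\rangle$, for $\xi<\lambda^+$, are pairwise distinct strictly increasing finite sequences of ordinals below $2^\lambda$. Then there are $\xi<\zeta<\lambda^+$ such that for all $\ell,m<n$:
\begin{enumerate}
\item[$(a)$] If $\alpha^\xi_\ell=\alpha^\zeta_m$ then $\ell=m$.
\item[$(b)$] If $\alpha^\xi_\ell\neq\alpha^\zeta_m$ then either $\col\{\alpha^\xi_\ell,\alpha^\zeta_m\}=k$, or $\ell\neq m$ and $\col\{\alpha^\xi_\ell,\alpha^\zeta_m\}=\col\{\alpha^\xi_\ell,\alpha^\xi_m\}$.
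\end{enumerate}
In particular, taking $n=1$, we have $2^\lambda\nrightarrow[\lambda^+]^2_{\aleph_0}$.
\end{theorem}

\pf
Let $\langle f_\alpha:\alpha<2^\lambda\rangle$ and $\pi$ be given by Lemmas \ref{chain} and \ref{counting}. For $\alpha<\beta<2^\lambda$ define
$$
s(\alpha,\beta)=\{i<\partial:f_\alpha(i)\geq f_\beta(i)\},\qquad\col\{\alpha,\beta\}=\pi(s(\alpha,\beta)).
$$

Let $k$ and the sequences be given. Passing to a subsequence of length $\lambda^+$, we may assume that for each $\ell<n$ the map $\xi\mapsto\alpha^\xi_\ell$ is constant or strictly increasing. Let $L$ be the set of those $\ell$ for which it is increasing. The sequences are distinct, so $L\neq\emptyset$. For $\ell\in L$ put $\delta_\ell=\sup\{\alpha^\xi_\ell:\xi<\lambda^+\}$. Call $(\ell,m)$ \emph{linked} if $\ell,m\in L$ and $\delta_\ell=\delta_m$. This includes the case $\ell=m\in L$, and it is not affected by further thinning.

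\medskip
\emph{Step 1}: Pairs which are not linked.

If $\ell=m\notin L$ then there is nothing to prove. Suppose that $\ell<m$ and $(\ell,m)$ is not linked. Define $\gamma_{\ell m}<2^\lambda$ to be $\alpha^0_\ell$ if $\ell\notin L$, to be $\alpha^0_m$ if $\ell\in L$ and $m\notin L$, and to be $\delta_\ell$ if $\ell,m\in L$. In the last case $\delta_\ell<\delta_m$. After discarding an initial segment of $\lambda^+$ we have
$$
\alpha^\xi_\ell\leq\gamma_{\ell m}\leq\alpha^\zeta_m\qquad\text{for all }\xi,\zeta<\lambda^+,
$$
and at least one of the two inequalities is strict.

For each $\xi$ let $u_\xi$ be the finite set which consists of the ordinals $\alpha^\xi_\ell$ and all the ordinals $\gamma_{\ell m}$. Choose $i_\xi<\partial$ so that $s(\alpha,\beta)\subseteq i_\xi$ for all $\alpha<\beta$ in $u_\xi$. Since $\lambda^{<\partial}=\lambda$, we may assume that $i_\xi$ is a fixed ordinal $i_*$ and that $\langle f_{\alpha^\xi_\ell}\rest i_*:\ell<n\rangle$ does not depend on $\xi$.

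Let $\ell<m$ be as above, and let $\xi,\zeta$ be arbitrary, possibly equal. Then $\alpha^\xi_\ell<\alpha^\zeta_m$, and comparison with $f_{\gamma_{\ell m}}$ gives $s(\alpha^\xi_\ell,\alpha^\zeta_m)\subseteq i_*$. Hence this set does not depend on $\xi$ and $\zeta$. It follows that $(a)$ and $(b)$ hold for both $(\ell,m)$ and $(m,\ell)$, whichever $\xi$ and $\zeta$ we choose later.

\medskip
\emph{Step 2}: The limit of the sequences.

Let $I=L\times\partial$ and $x_\xi(\ell,i)=f_{\alpha^\xi_\ell}(i)$. Let $g$ and $A$ be given by Lemma \ref{limit}. For $(m,i)\in A$ set
$$
h(m,i)=\max\big(\{0\}\cup\{g(\ell,i):\ell\in L,\ g(\ell,i)<g(m,i)\}\big),
$$
and let $Y=Y_h$. Then $Y$ is unbounded in $\lambda^+$, and $F=\{x_\xi\rest A:\xi\in Y\}$ is cofinal in $\prod_{t\in A}g(t)$. By the choice of $h$, for all $\xi,\zeta\in Y$, $\ell,m\in L$ and $i<\partial$:
\begin{equation}
\label{separate}
g(\ell,i)<g(m,i)\ \Rightarrow\ x_\xi(\ell,i)<x_\zeta(m,i).
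\end{equation}
For a linked pair $(\ell,m)$ let
$$
E^{\ell m}=\{i<\partial:(\ell,i)\in A,\ (m,i)\in A,\ g(\ell,i)=g(m,i)\}.
$$
We need three facts about such a pair.
\begin{enumerate}
\item[$(*)_1$] $\partial\setminus E^{\ell m}$ is bounded in $\partial$.
\end{enumerate}
Take $\xi<\zeta$ in $Y$. The functions $x_\xi$ and $x_\zeta$ agree outside $A$, while $x_\xi(\ell,i)<x_\zeta(\ell,i)$ for all large $i$. So $(\ell,i)\in A$ for all large $i$, and the same holds for $m$. Next, since $\delta_\ell=\delta_m$, there are $\xi,\zeta\in Y$ with $\alpha^\xi_\ell>\alpha^\zeta_m$. For all large $i$ we have $x_\xi(\ell,i)>x_\zeta(m,i)$, so $g(\ell,i)\geq g(m,i)$ by (\ref{separate}). The opposite inequality follows by symmetry.
\begin{enumerate}
\item[$(*)_2$] If $\tau<\lambda$ then $Z=\{i\in E^{\ell m}:\cf(g(\ell,i))\leq\tau\}$ is bounded in $\partial$.
\end{enumerate}
The product $\prod_{i\in Z}g(\ell,i)$ has a cofinal subset of size at most $\tau^\partial<\lambda$. As $F$ is cofinal, there is $Y'\subseteq Y$ of size less than $\lambda$ such that the functions $\langle x_\xi(\ell,i):i\in Z\rangle$, $\xi\in Y'$, are cofinal in this product. Pick $\zeta\in Y$ above all members of $Y'$. Some $\xi\in Y'$ satisfies $x_\xi(\ell,i)>x_\zeta(\ell,i)$ for every $i\in Z$. But $\xi<\zeta$, so $Z$ is contained in the bounded set $s(\alpha^\xi_\ell,\alpha^\zeta_\ell)$.
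\begin{enumerate}
\item[$(*)_3$] The set $r^{\ell m}=\{i\in\partial\setminus E^{\ell m}:x_\xi(\ell,i)\geq x_\zeta(m,i)\}$ is the same for all $\xi,\zeta\in Y$.
\end{enumerate}
Let $i\notin E^{\ell m}$. If $g(\ell,i)\neq g(m,i)$ then (\ref{separate}) decides the inequality. Suppose that $g(\ell,i)=g(m,i)$. If $(\ell,i)\notin A$ then $x_\xi(\ell,i)=g(\ell,i)\geq x_\zeta(m,i)$. Otherwise $(\ell,i)\in A$ and $(m,i)\notin A$, so $x_\xi(\ell,i)<g(m,i)=x_\zeta(m,i)$.

\medskip
\emph{Step 3}: Linked pairs.

By recursion choose an increasing sequence $\langle\tau_\varepsilon:\varepsilon<\omega_1\rangle$ of infinite cardinals below $\lambda$, with $\tau_\varepsilon^\partial=\tau_\varepsilon$, so that for every linked $(\ell,m)$ and every $\varepsilon<\omega_1$:
$$
p^{\ell m}_\varepsilon=\{i\in E^{\ell m}:\tau_\varepsilon<\cf(g(\ell,i))\leq\tau_{\varepsilon+1}\}\neq\emptyset.
$$
Successor steps are possible by $(*)_1$, $(*)_2$ and Lemma \ref{limit}$(a)$. Limit steps are possible since $\cf(\lambda)>\aleph_0$. For a fixed linked pair, the sets $r^{\ell m}$ and $p^{\ell m}_\varepsilon$ $(\varepsilon<\omega_1)$ are pairwise disjoint, and each of them is bounded in $\partial$. By Lemma \ref{counting} there is a finite $w\subseteq\omega_1$ such that for every linked $(\ell,m)$ the set
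$$
s^{\ell m}=r^{\ell m}\cup\bigcup_{\varepsilon\in w}p^{\ell m}_\varepsilon
$$
satisfies $\pi(s^{\ell m})=k$.

Apply Lemma \ref{interleaving} with $G=F$ and the cardinals $\{\tau_\varepsilon,\tau_{\varepsilon+1}:\varepsilon\in w\}\cup\{2^\lambda\}$, letting $v$ select the intervals $(\tau_\varepsilon,\tau_{\varepsilon+1}]$ with $\varepsilon\in w$. We obtain $\xi,\zeta\in Y$ such that for every linked $(\ell,m)$ and $i\in E^{\ell m}$ we have $x_\xi(\ell,i)>x_\zeta(m,i)$ if $i\in\bigcup_{\varepsilon\in w}p^{\ell m}_\varepsilon$, and $x_\xi(\ell,i)<x_\zeta(m,i)$ otherwise. Together with $(*)_3$ this gives
$$
\{i<\partial:f_{\alpha^\xi_\ell}(i)\geq f_{\alpha^\zeta_m}(i)\}=s^{\ell m}.
$$
This set is bounded in $\partial$, so $\alpha^\xi_\ell<\alpha^\zeta_m$. Taking $\ell=m\in L$ we see that $\xi<\zeta$. Finally, $\col\{\alpha^\xi_\ell,\alpha^\zeta_m\}=\pi(s^{\ell m})=k$, so $(a)$ and $(b)$ hold for the linked pairs too.
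\qedref{coloring}

We turn to Boolean algebras.

\begin{theorem}
\label{mt}
The main theorem. \newline
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality, and let $1\leq n<\omega$. Then there is a Boolean algebra $\bool$ such that:
\begin{enumerate}
\item[$(\aleph)$] $\cel(\bool)=\cel(\bool^{\oplus n})=\lambda$.
\item[$(\beth)$] $\cel(\bool^\kappa/D)=2^\lambda$ for every $\kappa\leq\lambda$ and every countably incomplete ultrafilter $D$ over $\kappa$.
\item[$(\gimel)$] $\cel(\bool^{\oplus(n+1)})=2^\lambda$.
\end{enumerate}
Consequently, for such $D$ over $\kappa<\cf(\lambda)$ we have $|\cel(\bool)^\kappa/D|=\lambda$ and $\cel(\bool^\kappa/D)=2^\lambda$.
\end{theorem}

The plan is to declare two generators disjoint when their color lies in a given set $K$. As long as one color stays unused, Theorem \ref{coloring} keeps the cellularity low. In the ultrapower every color is used, and the generators become pairwise disjoint.

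\medskip
\pf
Let $\col$ be as in Theorem \ref{coloring}. For $K\subseteq\omega$ let $X_K$ be the family of all $Z\subseteq 2^\lambda$ in which no pair has its color in $K$. Let $\bool_K$ be the algebra of subsets of $X_K$ generated by the sets $x^K_\alpha=\{Z\in X_K:\alpha\in Z\}$, for $\alpha<2^\lambda$. For finite $a,b\subseteq 2^\lambda$ we have
\begin{equation}
\label{nonzero}
\bigwedge_{\alpha\in a}x^K_\alpha\wedge\bigwedge_{\alpha\in b}-x^K_\alpha\neq0\quad\Leftrightarrow\quad a\in X_K\text{ and }a\cap b=\emptyset.
\end{equation}
In particular the generators are nonzero, and $x^K_\alpha\wedge x^K_\beta=0$ when $\col\{\alpha,\beta\}\in K$. For $j\leq n$ and $q<\omega$ let
$$
K(j,q)=\{k<\omega:k<q\ \text{ or }\ k\equiv j\ ({\rm mod}\ n+1)\}.
$$
Let $\bool$ be the direct product of the algebras $\bool_{K(j,q)}$ over all pairs $(j,q)$. We identify a member of a factor with the member of $\bool$ which is zero in all the other factors. Since $|\bool|\leq2^\lambda$, the algebras in $(\beth)$ and $(\gimel)$ have size at most $2^\lambda$.

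Let $D$ be as in $(\beth)$. Choose $q:\kappa\rightarrow\omega$ so that $\{i<\kappa:q(i)>k\}\in D$ for every $k<\omega$, and put $y_\alpha=\langle x^{K(0,q(i))}_\alpha:i<\kappa\rangle/D$. These elements are nonzero. If $\alpha\neq\beta$ then their representatives are disjoint at every $i$ with $q(i)>\col\{\alpha,\beta\}$, so $y_\alpha\wedge y_\beta=0$. This proves $(\beth)$.

In $\bool^{\oplus(n+1)}$ let $z_\alpha$ be the meet, over $j\leq n$, of the element $x^{K(j,0)}_\alpha$ of the $j$-th copy of $\bool$. These meets are nonzero. They are pairwise disjoint because the sets $K(j,0)$ cover $\omega$. This proves $(\gimel)$.

By $(\beth)$ with $\kappa=\aleph_0$ and by (\ref{bound}), $2^\lambda\leq2^{\cel(\bool)}$. As $\lambda$ is strong limit, $\lambda\leq\cel(\bool)\leq\cel(\bool^{\oplus n})$. Now $(\aleph)$ follows from Claim \ref{low} below. The last assertion holds since $\lambda^\kappa=\lambda$ for $\kappa<\cf(\lambda)$.
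\qedref{mt}

\begin{claim}
\label{low}
Low cellularity. \newline
The algebra $\bool$ constructed above satisfies $\cel(\bool^{\oplus n})\leq\lambda$.
\end{claim}

\pf
Assume that $\langle b_\xi:\xi<\lambda^+\rangle$ are nonzero and pairwise disjoint in $\bool^{\oplus n}$. Decreasing them, we may assume that $b_\xi=\bigwedge_{j<n}b_{\xi,j}$, where $b_{\xi,j}$ lies in a single factor of the $j$-th copy of $\bool$ and has the form displayed in (\ref{nonzero}). List in increasing order the indices of all the generators which appear in $b_\xi$.

Apart from these indices, there are only countably many such descriptions. So we may assume that the list is $\langle\alpha^\xi_\ell:\ell<n_*\rangle$ for a fixed $n_*$, and that for each $j<n$ there are a fixed factor $\bool_{K_j}$ and fixed disjoint sets $u_j,v_j\subseteq n_*$ with
$$
b_{\xi,j}=\bigwedge_{\ell\in u_j}x^{K_j}_{\alpha^\xi_\ell}\wedge\bigwedge_{\ell\in v_j}-x^{K_j}_{\alpha^\xi_\ell}.
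$$
The lists are distinct, since the elements $b_\xi$ are. Up to a finite set, $\bigcup_{j<n}K_j$ consists of at most $n$ residue classes modulo $n+1$. Choose $k<\omega$ outside this union, and let $\xi<\zeta$ be given by Theorem \ref{coloring}.

Fix $j<n$. Let $a=\{\alpha^\xi_\ell,\alpha^\zeta_\ell:\ell\in u_j\}$ and $b=\{\alpha^\xi_\ell,\alpha^\zeta_\ell:\ell\in v_j\}$. By clause $(a)$ of that theorem, $a\cap b=\emptyset$. Since $b_{\xi,j}$ and $b_{\zeta,j}$ are nonzero, both $\{\alpha^\xi_\ell:\ell\in u_j\}$ and $\{\alpha^\zeta_\ell:\ell\in u_j\}$ belong to $X_{K_j}$. By clause $(b)$, every remaining pair from $a$ has either the color $k$ or the color of a pair from the first of these sets. So $a\in X_{K_j}$, and $b_{\xi,j}\wedge b_{\zeta,j}\neq0$ by (\ref{nonzero}). This holds for every $j<n$, so $b_\xi\wedge b_\zeta\neq0$ in the free product, a contradiction.
\qedref{low}

Passing to the Stone space of $\bool$ we obtain:

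\begin{corollary}
\label{kurepa}
Kurepa's inequality is sharp in ZFC. \newline
For every singular strong limit $\lambda$ of uncountable cofinality and every $1\leq n<\omega$ there is a compact zero-dimensional Hausdorff space $X$ with $\cel(X)=\cel(X^n)=\lambda$ and $\cel(X^{n+1})=2^\lambda$.
\end{corollary}

\qedref{kurepa}

\section{Length and Depth of ultraproducts}

We drop the standing assumption on $\lambda$. The next theorem combines the use of Cohen sets, as in \cite{Fleissner}, with the device of exchanging two tuples of generators, as in \cite{GS974}.

\begin{theorem}
\label{length}
Arbitrarily large gaps for $\Length$. \newline
Assume $\aleph_0<\lambda=\lambda^{<\lambda}$ and $\lambda<\chi=\chi^\lambda$, and add $\chi$ Cohen subsets of $\lambda$. In the extension there are Boolean algebras $\langle\bool_n:n<\omega\rangle$ such that for every nonprincipal ultrafilter $D$ over $\omega$:
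\begin{enumerate}
\item[$(\aleph)$] $|\prod_{n<\omega}\Length(\bool_n)/D|\leq\lambda$.
\item[$(\beth)$] $\Length(\prod_{n<\omega}\bool_n/D)=\chi=2^\lambda$.
\end{enumerate}
\end{theorem}

\pf
The conditions are the partial functions from $\chi\times\lambda$ into $2$ of size less than $\lambda$. This forcing is $\lambda$-closed and $\lambda^+$-cc. It preserves cardinals and the equality $\lambda^{\aleph_0}=\lambda$, and it forces $2^\lambda=\chi$. Let $\eta_\alpha\in{}^\lambda2$, for $\alpha<\chi$, be the rows of the generic function.

Let $\alpha<_n\beta$ mean that $\eta_\alpha$ precedes $\eta_\beta$ lexicographically and that their first difference is at an ordinal of the form $\omega\cdot\delta+j$ with $j\leq n$. In a lexicographically increasing triple, the first difference of the outer pair is the minimum of the other two. Hence $<_n$ is a partial order. Let $X_n$ be the family of $<_n$-upward closed subsets of $\chi$, and let $\bool_n$ be the algebra of subsets of $X_n$ generated by the sets $x^n_\alpha=\{Z\in X_n:\alpha\in Z\}$.

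If $\alpha<_n\beta$ then $x^n_\alpha<x^n_\beta$. So the elements $\langle x^n_\alpha:n<\omega\rangle/D$ form a chain of size $\chi$. The ultraproduct has size at most $\chi^{\aleph_0}=\chi$, and $(\beth)$ follows.

For $(\aleph)$ it suffices to show that $\Length(\bool_n)\leq\lambda$. If $Y\subseteq\chi$ is finite, the traces on $Y$ of the members of $X_n$ are exactly the upward closed subsets of $(Y,<_n)$. Hence an automorphism of $(Y,<_n)$ preserves all inequalities between Boolean terms in the generators indexed by $Y$.

Suppose that $p$ forces $\langle\dot b_\xi:\xi<\lambda^+\rangle$ to be distinct and pairwise comparable members of $\bool_n$. For each $\xi$ choose an extension $p_\xi$ of $p$ which decides a Boolean term $\sigma_\xi$ and distinct indices $\alpha^\xi_\ell$ $(\ell<m_\xi)$ that represent $\dot b_\xi$. We may require that the domain of $p_\xi$ is a rectangle $u_\xi\times\gamma_\xi$ with $\gamma_\xi<\lambda$, that each $\alpha^\xi_\ell$ is in $u_\xi$, and that the rows $p_\xi(\alpha^\xi_\ell,\cdot)$ are pairwise distinct. There are only $\lambda$ possibilities for $\sigma_\xi$, $\gamma_\xi$ and this finite sequence of rows. By the $\lambda^+$-cc, there are $\xi\neq\zeta$ which agree on these data and for which $p_\xi$ and $p_\zeta$ are compatible. Write $\gamma=\gamma_\xi$. As the rows are distinct, $\alpha^\xi_\ell=\alpha^\zeta_{\ell'}$ implies $\ell=\ell'$.

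Extend $p_\xi\cup p_\zeta$ to a condition $q$ so that, whenever $\alpha^\xi_\ell\neq\alpha^\zeta_\ell$, these two rows first differ at $\gamma+\omega+n+1$. Then $q$ forces each such pair to be $<_n$-incomparable. For $\ell\neq\ell'$, the relation between a member of $\{\alpha^\xi_\ell,\alpha^\zeta_\ell\}$ and a member of $\{\alpha^\xi_{\ell'},\alpha^\zeta_{\ell'}\}$ is decided below $\gamma$, and depends only on $\ell$ and $\ell'$. So exchanging $\alpha^\xi_\ell$ with $\alpha^\zeta_\ell$ for all $\ell$ is an automorphism of the finite set of these indices. Thus $q$ forces $\dot b_\xi\leq\dot b_\zeta\Leftrightarrow\dot b_\zeta\leq\dot b_\xi$, which is impossible for distinct comparable elements.
\qedref{length}

Well ordered chains behave differently. The following extends the bound for $\Depth$ in \cite{GS911}, where it is assumed that $\lambda^\kappa=\lambda$ and $\Depth(\bool_i)\leq\lambda$ for every $i<\kappa$.

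\begin{theorem}
\label{depth}
Small gaps for $\Depth$. \newline
Let $\langle\bool_i:i<\kappa\rangle$ be infinite Boolean algebras, let $D$ be an ultrafilter over $\kappa$, and suppose that $|\prod_{i<\kappa}\Depth(\bool_i)/D|\leq\lambda$. Assume that $D$ is countably complete or that $2^\kappa\leq\lambda^+$. \newline
Then $\Depth(\prod_{i<\kappa}\bool_i/D)\leq\lambda^+$.
\end{theorem}

\pf
Let $\lambda_i=\Depth(\bool_i)$, and enumerate $\bool_i$ as $\langle e^i_\eta:\eta<\delta_i\rangle$. For $b\in\bool_i$ define $G_b:\lambda_i^+\rightarrow\delta_i+1$ by recursion. Let $G_b(\gamma)$ be the least $\eta$ such that $e^i_\eta\leq b$ and $e^i_\eta$ is strictly above all the elements chosen at earlier stages. Once there is no such $\eta$, let this value and all later values be $\delta_i$.

Since $\bool_i$ has no increasing sequence of length $\lambda_i^+$, the process stops, and it can stop only after $b$ itself has been chosen. Hence $b<b'$ implies $G_b\neq G_{b'}$. At the first difference $\gamma$, every candidate for $b$ is a candidate for $b'$, so $G_{b'}(\gamma)<G_b(\gamma)$.

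Assume that $\langle b_\alpha:\alpha<\lambda^{++}\rangle$ is increasing in the ultraproduct. Let $T=\prod_{i<\kappa}\lambda_i^+/D$ and $R=\prod_{i<\kappa}(\delta_i+1)/D$. Every member of the linear order $T$ has at most $\lambda$ predecessors, so $|T|\leq\lambda^+$. Taking ultraproducts of the above functions, we attach to each $b_\alpha$ a function $H_\alpha:T\rightarrow R$. By \L o\'s's theorem, for $\alpha<\beta$ there is a first point $\Delta(\alpha,\beta)\in T$ at which $H_\alpha$ and $H_\beta$ differ, and $H_\beta$ is the smaller one there. It follows that
$$
\Delta(\alpha,\gamma)=\min\{\Delta(\alpha,\beta),\Delta(\beta,\gamma)\}\qquad\text{whenever }\alpha<\beta<\gamma.
$$

A monotone $\lambda^{++}$-sequence in $T$ is eventually constant. So the nonincreasing map $\beta\mapsto\Delta(\alpha,\beta)$ has an eventual value $t_\alpha$, and the nondecreasing map $\alpha\mapsto t_\alpha$ has an eventual value $t$. For every large enough $\alpha$ we then have $H_\beta(t)<H_\alpha(t)$ for all large enough $\beta$. Hence $R$ contains a strictly decreasing sequence of length $\lambda^{++}$.

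If $D$ is countably complete then $R$ is well ordered, a contradiction. If $2^\kappa\leq\lambda^+$, color each pair from the decreasing sequence by a coordinate at which its representatives decrease. The relation $(2^\kappa)^+\rightarrow(\kappa^+)^2_\kappa$ yields an infinite decreasing sequence of ordinals, again a contradiction.
\qedref{depth}

\begin{remark}
\label{final}
\begin{enumerate}
\item[$(\alpha)$] Theorem \ref{mt} gives a maximal gap for every countably incomplete ultrafilter over any $\kappa$, at a proper class of cardinals: take $\lambda=\beth_\delta$ with $\cf(\delta)=\kappa^+$.
\item[$(\beta)$] The assumption $\cf(\lambda)>\aleph_0$ is used in Theorem \ref{scales}, and again to obtain the $\aleph_1$ disjoint sets needed for Lemma \ref{counting}. We do not know whether Theorem \ref{coloring} holds for every strong limit cardinal $\lambda>\aleph_0$ of countable cofinality.
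\item[$(\gamma)$] Theorem \ref{length} is a consistency result. Under GCH, (\ref{bound}) limits the gap to one cardinal, so the strongest statement one can hope to prove in ZFC is that the value $2^\lambda$ is attained for some $\lambda=\lambda^\kappa$. We have proved this for cellularity, and we leave it open for $\Length$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Eis} T. Eisworth, \emph{The pseudopower dichotomy}, arXiv:2101.12687.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{Unsolved problems in set theory}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 17--48.

\bibitem{FB} D. Fern\'andez-Bret\'on, \emph{Hindman's theorem is only a countable phenomenon}, Order \textbf{35} (2018), 83--91.

\bibitem{FBR} D. Fern\'andez-Bret\'on and A. Rinot, \emph{Strong failures of higher analogs of Hindman's theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8939--8966.

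\bibitem{Fleissner} W. G. Fleissner, \emph{Some spaces related to topological inequalities proven by the Erd\H{o}s--Rado theorem}, Proc. Amer. Math. Soc. \textbf{71} (1978), 313--320.

\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. \textbf{133} (1991), 1--35.

\bibitem{Galvin} F. Galvin, \emph{Chain conditions and products}, Fund. Math. \textbf{108} (1980), 33--48.

\bibitem{GS911} S. Garti and S. Shelah, \emph{Depth of Boolean algebras}, Notre Dame J. Formal Logic \textbf{52} (2011), 307--314.

\bibitem{GS974} S. Garti and S. Shelah, \emph{Depth$^+$ and Length$^+$ of Boolean algebras}, arXiv:1303.3704.

\bibitem{GSlength} S. Garti and S. Shelah, \emph{Length and ultraproducts}, arXiv:1804.05304.

\bibitem{Kurepa} D. Kurepa, \emph{The Cartesian multiplication and the cellularity number}, Publ. Inst. Math. (Beograd) \textbf{2} (1962), 121--139.

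\bibitem{Monk} J. D. Monk, \emph{Cardinal invariants on Boolean algebras}, Progress in Mathematics 142, Birkh\"auser, 1996.

\bibitem{Sh276} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. \textbf{62} (1988), 355--380.

\bibitem{Shg} S. Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Sh572} S. Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.}, Ann. Pure Appl. Logic \textbf{84} (1997), 153--174.

\bibitem{Sh620} S. Shelah, \emph{Special subsets of ${}^{{\rm cf}(\mu)}\mu$, Boolean algebras and Maharam measure algebras}, Topology Appl. \textbf{99} (1999), 135--235.

\bibitem{Sh546} S. Shelah, \emph{Was Sierpi\'nski right? IV}, J. Symbolic Logic \textbf{65} (2000), 1031--1054.

\bibitem{Sh898} S. Shelah, \emph{Pcf and abelian groups}, Forum Math. \textbf{25} (2013), 967--1038.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Remarks on cellularity in products}, Compositio Math. \textbf{57} (1986), 357--372.

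\end{thebibliography}

\end{document}
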